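\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf A Short Proof of Non-existence and Non-uniqueness\\ for Sticky Particles in Several Space Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bressan and Nguyen showed that, in dimension $n\geq 2$, a pressureless gas with smooth, compactly supported initial density and continuous initial velocity may have no sticky solution on any time interval. We give a short proof. Two balls of gas are focused onto a point and an arc of a hyperbola, and Jensen's inequality shows that their collision cannot be resolved. Rescaled copies of this one smooth example yield the theorem. With a different velocity, the same two balls produce two sticky solutions.
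\end{abstract}

\section{Introduction}
This note deals with the Cauchy problem for a pressureless gas in $\R^n$:
\begin{equation}\label{PG}
\left\{\begin{array}{rl}
\partial_t\rho+\dv(\rho v)&=~0,\\
\partial_t(\rho v)+\dv(\rho v\otimes v)&=~0,
\end{array}\right.\qquad\quad t\in\,]0,T[\,,\quad x\in\R^n,
\end{equation}
\begin{equation}\label{ic}
\rho(0,x)=\bar\rho(x),\qquad v(0,x)=\bar v(x).
\end{equation}
The model goes back to Zeldovich \cite{Z}. It describes particles that travel freely and merge on contact, conserving mass and momentum. For $n=1$ there is a global theory, see \cite{BG,ERS,NS}. For $n\geq2$, Sever \cite{S} introduced a Lagrangian notion of sticky weak solution. Bressan and Nguyen \cite[Theorem~1]{BN} proved that such a solution need not exist, even for a short time, although $\bar\rho\in\CC^\infty_c$ and $\bar v\in\CC_c$. They also showed that it need not be unique \cite[Theorem~2]{BN}. In contrast, for generic measure-valued data no collision takes place \cite{BD}.

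The non-existence proof in \cite{BN} starts from a one-dimensional solution with infinitely many collisions. A sequence of ``bullets'' is aimed at it, and two lemmas on the barycenters of its subclusters show that one hit makes all later bullets miss. Each particle is then replaced by a small ball of gas which focuses to a point. A simpler configuration, with a single target and a sequence of vertical bullets, is sketched by Bressan, Chen and Huang \cite[Figure~1]{BCH}. There the target is a point mass from the outset, so that sketch does not cover smooth densities (see also Remark~1 below).

Here we prove the full theorem with one target and one continuous stream of bullets. These are placed so that their free positions lie, at every time, on a strictly convex curve. A target that has absorbed any positive mass is therefore off the curve, and cannot be hit. This single observation replaces the analysis of infinite collision patterns. The target and the stream come from two balls of gas with an explicit smooth velocity, and the contradiction appears at a positive time. A superposition of rescaled copies then brings it arbitrarily close to $t=0$. As by-products, existence and uniqueness fail in finite time for $\CC^\infty_c$ data, and they fail at once for velocities that are H\"older continuous with every exponent less than $1$.

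The idea of a deflected target and the focusing of a ball to a point are taken from \cite{BN}. The use of a single target under vertical fire, both for non-existence and for non-uniqueness, is taken from \cite{BCH}. No result of these papers is used.

The plan is the following. Section~2 recalls the definition of sticky solution, proves a barycenter formula, and introduces the initial data. Section~3 gives smooth data with two solutions, and Section~4 gives smooth data with no solution on $[0,5]$. The two theorems are deduced in Section~5. The proof of non-existence does not depend on Section~3.

\section{Dynamics of sticky flows}
Throughout, $\bar\rho$ is a compactly supported probability density and $\bar v$ is bounded and continuous. Particles are labelled by the points of a set $D\subset\R^n$ of finite positive measure, and $\mu$ denotes the normalized Lebesgue measure on $D$. A {\it flow} is a measurable map $X:[0,T]\times D\to\R^n$ whose forward time derivative $\dot X(t,\cdot)$ is bounded in $\LL^2(D)$. As usual, it is understood that almost every trajectory is the integral of its velocity. We write $X(t)=X(t,\cdot)$, and denote by $X_1(t)$ its first component.

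Let $K(X,t)$ be the closure in $\LL^2(D)$ of $\{\phi(X(t))\,;~\phi\in\CC^1_c(\R^n)\}$, and let $E_t$ be the orthogonal projection on this space, acting componentwise on vectors.

\head{Definition 1.} A flow $X$ is a {\it sticky weak solution} of \eqref{PG}--\eqref{ic} if
\begin{itemize}
\item[(i)] $\dot X(t)=E_t\dot X(0)$ for a.e.~$t\in[0,T]$;
\item[(ii)] for all $\phi\in\CC^1_c(\R^n)$,
\[\int_D\phi(X(0))\,d\mu=\int\phi\,\bar\rho\,dx,\qquad
\int_D\dot X(0)\,\phi(X(0))\,d\mu=\int\bar v\,\phi\,\bar\rho\,dx\,;\]
\item[(iii)] $X(r,y)=X(r,y')$ implies $X(t,y)=X(t,y')$ for all $t\geq r$.
\end{itemize}

For $D$ open and of unit measure this is Sever's notion, as stated in \cite[Definition~3]{BN}, where the projection $E_tg$ is written $(W(X)g)\circ X(t,\cdot)$. We allow more general sets $D$ only in order to restrict a solution to part of the gas.

Call a function on $D$ {\it determined at time $t$} if it is a.e.~equal to a Borel function of $X(t)$. A set is determined at time $t$ if its indicator function is. Since $\CC^1_c$ is dense in $\LL^2$ of any finite Borel measure on $\R^n$, the space $K(X,t)$ consists of all $\LL^2$ functions determined at time $t$. Thus $E_t$ is the conditional expectation given $X(t)$, as in \cite{D}. In particular, $E_t$ preserves pointwise bounds, and $E_t(hg)=h\,E_tg$ whenever $h$ is bounded and determined at time $t$. Relations between functions on $D$, or between subsets of $D$, are meant up to null sets.

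The next lemma says that a compound particle sits at the barycenter of the free positions of its constituents. This principle is well known; see \cite{ERS,H} for $n=1$, and \cite{BD} for the nested conditional expectations.

\head{Lemma 1.} {\it Let $X$ be a sticky weak solution, and set $\xi\doteq X(0)$, $V\doteq\bar v(\xi)$. Then $E_tE_r=E_t$ for $r\leq t$, and for every $t\in[0,T]$
\begin{equation}\label{bary}
X(t)~=~\xi+\int_0^tE_rV\,dr~=~E_t(\xi+tV).
\end{equation}}

\noindent{\bf Proof.} By (iii), $X(t)=G(X(r))$ for some map $G$. By Lusin's theorem, almost all of $D$ is covered by countably many compact sets on which $X(r)$ and $X(t)$ are continuous. On the image under $X(r)$ of each of them, $G$ has compact graph and is thus continuous. Hence $X(t)$ is determined at time $r$, which gives $E_tE_r=E_t$.

By (ii), $\xi$ has law $\bar\rho$ and $E_0\dot X(0)=V$. Therefore (i) reads $\dot X(r)=E_rV$, proving the first equality. Applying $E_t$ to it we get the second. \done

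Both of our counterexamples belong to the following family.

\head{Example 1.} Let $n\geq 2$, and let $B_0,B_1$ be the open unit balls centered at $0$ and at $4\bfe_1+\bfe_2$. Fix a smooth radial function $\psi$, positive on $B_0$ and zero elsewhere, with integral $1/2$. Given a smooth function $w:\,]0,\infty[\,\to\R$, set
\[P(t,s)~\doteq~s\,\bfe_1+\big(1+t\,w(s)\big)\bfe_2\,,\]
and consider the initial data
\begin{equation}\label{data}
\rho_0(x)\doteq\psi(x)+\psi(x-4\bfe_1-\bfe_2),\qquad
v_0(x)\doteq\left\{\begin{array}{cl}\bfe_1-x&\hbox{if }x\in B_0,\\ P(1,x_1)-x&\hbox{if }x\in B_1.\end{array}\right.
\end{equation}
Using cutoffs, we extend $v_0$ to a smooth vector field supported in $\{|x|\leq6\}$.

At $t=1$, the free motion $x\mapsto x+tv_0(x)$ sends $B_0$ to the point $\bfe_1$, which we call the {\it target}. For $3<s<5$, it sends the slice $B_1\cap\{x_1=s\}$ to the point $P(1,s)$, which we call the {\it bullet} $s$. By symmetry, $B_0$ has barycenter $0$ and the slice has barycenter $P(0,s)$. Since $P$ is affine in $t$, for every $t$
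\begin{equation}\label{mean}
\hbox{the $\rho_0$-average of $x+tv_0(x)$ is}\quad
\left\{\begin{array}{cl}t\,\bfe_1&\hbox{over }B_0,\\ P(t,s)&\hbox{over }B_1\cap\{x_1=s\}.\end{array}\right.
\end{equation}

\section{Smooth data with two solutions}
We first choose $w$ so that all bullets miss a target that moves freely, while all of them hit a target that is slowed down by absorbing them. The target has mass $1/2$. The bullets have mass distribution $\frac12g(s)\,ds$, where $g(s)\doteq2\int_{\R^{n-1}}\psi(s-4,x')\,dx'$ is positive on $]3,5[$ and zero elsewhere. Define
\begin{equation}\label{w2}
\tau(s)~\doteq~s+\int_3^s(s-r)g(r)\,dr,\qquad\quad w(s)~\doteq~-\frac13+\int_3^s\frac{dr}{\tau(r)^2}\,.
\end{equation}

\head{Proposition 1.} {\it With this $w$, the data \eqref{data} admit two sticky weak solutions, defined for all $t\geq0$, whose mass distributions differ at every time $t>3$.}

\head{Proof. 1.} Take a measurable map $\xi:D\to B_0\cup B_1$ with law $\rho_0$. For $t\leq1$ both solutions are given by $X(t)=\xi+tv_0(\xi)$, so (ii) holds. For $t<1$ the free motion is one-to-one on $\overline B_0\cup\overline B_1$, so no collision occurs and (i) holds. For $t>1$, condition (i) asks that each compound particle move with the average initial velocity of its constituents. By \eqref{mean}, this average is $\bfe_1$ for the target and $w(s)\bfe_2$ for the bullet $s$.

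\head{2.} In the first solution, for $t\geq1$ the target is at $t\bfe_1$ and the bullet $s$ is at $P(t,s)$. Different bullets have different first coordinates. The bullet $s$ could meet the target only at $t=s$, and only if $1+sw(s)=0$. But $\tau(r)>r$ for $r>3$, hence $w(s)<-1/s$. There are no further collisions, and (iii) holds.

\head{3.} In the second solution the target follows the path
\[Z(t)=t\bfe_1\quad\hbox{for }1\leq t\leq3,\qquad\qquad Z(\tau(s))=P(\tau(s),s)\quad\hbox{for }s\geq3.\]
The bullet $s$ follows $P(t,s)$ until time $\tau(s)$, and $Z$ afterwards. Since $Z_1$ is strictly increasing, the two do not meet earlier, and (iii) holds. At time $\tau(s)$ the particle at $Z$ consists of the target and the bullets $r\leq s$, and has mass $\tau'(s)/2$. Thus (i) requires
\[\tau'(s)\,\dot Z(\tau(s))~=~\bfe_1+\Big(\int_3^sg(r)w(r)\,dr\Big)\bfe_2\,.\]
The left side equals $\bfe_1+(\tau w)'(s)\,\bfe_2$. The function $(\tau w)'=\tau'w+1/\tau$ vanishes at $s=3$ and has derivative $\tau''w=gw$, so the identity is true. For $t>3$ this solution has an atom of mass greater than $1/2$, while the first one does not. \done

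\section{Smooth data with no solution}
We now aim every bullet at the freely moving target, choosing $w(s)=-1/s$. Then
\[P(t,s)~=~s\,\bfe_1+\Big(1-\frac ts\Big)\bfe_2\,,\qquad\qquad P(t,t)~=~t\,\bfe_1\,.\]
At time $t$, the free positions of the bullets {\it and} of the target all lie on the hyperbola
\[H_t~\doteq~\{P(t,s)\,;~s>0\}.\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.35]
\fill[gray!20] (0,0) circle (1);
\fill[gray!20] (4,1) circle (1);
\draw[->] (-1.3,0)--(6.4,0) node[below]{$x_1$};
\draw[dashed,domain=0.55:5.7,samples=80] plot (\x,{1-1/\x});
\draw[dashed,domain=2.1:5.7,samples=60] plot (\x,{1-4/\x});
\draw[very thick,domain=3:5] plot (\x,{1-1/\x});
\draw[very thick,domain=3:5] plot (\x,{1-4/\x});
\fill (1,0) circle (2pt);
\fill (4,0) circle (2pt);
\node at (-0.3,0.45){$B_0$};
\node at (4,1.45){$B_1$};
\node at (5.95,0.85){$H_1$};
\node at (5.95,0.33){$H_4$};
\end{tikzpicture}
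\caption{\small The two initial balls, and the free positions of the target (dots) and of the bullets (thick arcs) at $t=1$ and $t=4$.}
\end{figure}

\head{Proposition 2.} {\it With $w(s)=-1/s$, the data \eqref{data} admit no sticky weak solution on $[0,5]$.}

\head{Proof.} Suppose that $X$ is a solution. With $\xi,V$ as in Lemma~1, split $D$ into $A\doteq\{\xi\in B_0\}$ and $S\doteq\{\xi\in B_1\}$. By \eqref{data},
\[\xi_1<1,\quad 0<V_1<2\quad\hbox{on }A,\qquad\qquad \xi_1>3,\quad V_1=0\quad\hbox{on }S.\]

\head{1.} {\it The gas focuses at time $1$.} By \eqref{bary}, $0\leq X_1(t)-\xi_1\leq2t$. Hence for $t\leq1$ the set $S=\{X_1(t)>3\}$ is determined at time $t$, and $E_tV_1=0$ on $S$. This gives $X_1(1)=\xi_1$ on $S$. The function $\xi+V$, which equals $\bfe_1$ on $A$ and $P(1,\xi_1)$ on $S$, is therefore determined at time $1$. By \eqref{bary}, $X(1)=\xi+V$.

It follows that $E_1$ acts on functions of $\xi$ by averaging over $B_0$ and over each slice of $B_1$. Using \eqref{bary}, \eqref{mean} and $E_t=E_tE_1$, for $t\in[1,5]$ we obtain
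\begin{equation}\label{avg}
X(t)~=~E_tP(t,\sigma_t),\qquad\hbox{where}\quad
\sigma_t\doteq\left\{\begin{array}{cl}t&\hbox{on }A,\\ \xi_1&\hbox{on }S.\end{array}\right.
\end{equation}

\head{2.} {\it A bullet stays on the hyperbola until it meets the target.} By (iii), almost all particles of $A$ follow one path $Z(t)$ for $t\geq1$, and the set of captured particles
\[C(t)~\doteq~\{y\in S\,;~X(t,y)=Z(t)\}\]
increases with $t$. The set $F(t)\doteq S\setminus C(t)=\{X(t)\neq Z(t)\}$ is determined at time $t$, and $V_1$ vanishes on it. So for $1\leq r\leq t$ we have $E_rV_1=0$ on $F(r)\supseteq F(t)$, whence $X_1(t)=\xi_1$ on $F(t)$. On this set $P(t,\sigma_t)=P(t,X_1(t))$ is a function of $X(t)$, and \eqref{avg} becomes
\[X(t)~=~P(t,\xi_1)\qquad\hbox{a.e.~on }F(t).\]
Apply this for rational $t$ and use the continuity of trajectories. We find that a.e.~$y\in S$ is located at $P(t,\xi_1(y))\in H_t$ from $t=1$ up to and including its first contact with $Z$, or up to $t=5$ if there is no contact.

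\head{3.} {\it A target that has gained mass is off the hyperbola.} Let $\langle\cdot\rangle$ denote the average over $A\cup C(t)=\{X(t)=Z(t)\}$. By \eqref{avg},
\begin{equation}\label{Z}
Z(t)~=~\langle\sigma_t\rangle\,\bfe_1+\big(1-t\,\langle1/\sigma_t\rangle\big)\bfe_2\,.
\end{equation}
If $\mu(C(t))>0$, then $\sigma_t$ is not a.e.~constant on $C(t)$, because $\xi_1$ has a density. Jensen's inequality is then strict: $\langle1/\sigma_t\rangle>1/\langle\sigma_t\rangle$. Hence $Z(t)\notin H_t$.

\head{4.} By steps 2 and 3, almost every particle in $C(5)$ first meets $Z$ at a time $t$ when $\mu(C(t))=0$. It thus belongs to the union of those sets $C(t)$ which are null. By monotonicity in $t$, this union is already the union of countably many of them. Therefore $\mu(C(5))=0$.

But then \eqref{Z} gives $Z(t)=P(t,t)$, while by step 2 a.e.~$y\in S$ follows $P(t,\xi_1(y))$, on the whole interval $[1,5]$. The two paths meet at $t=\xi_1(y)\in\,]3,5[$. Hence $\mu(C(5))=\mu(S)=1/2$, a contradiction. \done

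\head{Remark 1.} The curvature of $H_t$ is essential. With the values printed in the caption of \cite[Figure~1]{BCH}, the target has free position $(t,0)$ and the bullets have free positions $(k^{-1},k^{-1}-t)$. All these points, and hence all their barycenters, lie on the line $x_1-x_2=t$. A deflected target is then still hit by the later bullets, so those particular values need to be modified in order to obtain non-existence.

\section{Non-existence and non-uniqueness for arbitrarily small times}
We can now prove the main result of \cite{BN}, including the H\"older regularity announced there in Remark~4.

\head{Theorem 1.} {\it For every $n\geq2$ there are a probability density $\bar\rho\in\CC^\infty_c(\R^n)$ and a velocity $\bar v\in\CC_c(\R^n;\R^n)$ for which \eqref{PG}--\eqref{ic} has no sticky weak solution on $[0,T]$, however small $T>0$ is. Moreover, $\bar v$ is H\"older continuous with every exponent $\alpha<1$.}

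\head{Proof. 1.} Let $(\rho_0,v_0)$ be the data of Proposition~2. Put $c_k\doteq2^{-k}\bfe_1$, $\varepsilon_k\doteq2^{-k^2}$, and
\begin{equation}\label{sum}
\bar\rho(x)~\doteq~\lambda\sum_{k\geq3}2^{-k^3}\rho_0\Big(\frac{x-c_k}{\varepsilon_k}\Big),\qquad\quad
\bar v(x)~\doteq~\sum_{k\geq3}4^k\varepsilon_k\,v_0\Big(\frac{x-c_k}{\varepsilon_k}\Big),
\end{equation}
where $\lambda>0$ makes the total mass equal to one. The $k$-th term of the first series has $\CC^j$ norm $O(2^{jk^2-k^3})$, and that of the second has $\CC^{0,\alpha}$ norm $O(4^k\varepsilon_k^{1-\alpha})$. These bounds are summable for all $j$ and all $\alpha<1$. Since $6\varepsilon_k\leq2^{-k}/10$, the $k$-th terms are supported in the ball
\[U_k~\doteq~\{x\,;~|x-c_k|\leq2^{-k}/10\}.\]
The data thus have the required regularity and compact support. Note that every ball $U_j$ with $j\neq k$ is at distance at least $4\cdot2^{-k}/10$ from $c_k$.

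\head{2.} Suppose that $X$ is a sticky weak solution on $[0,T]$. By \eqref{bary}, $|X(t)-\xi|\leq t\|\bar v\|_\infty$. Fix $k$ so large that
\[5\cdot4^{-k}\leq T,\qquad\qquad 5\cdot4^{-k}\|\bar v\|_\infty\leq2^{-k}/10.\]
For every $t\leq5\cdot4^{-k}$, the set $D_k\doteq\{\xi\in U_k\}$ coincides with $\{|X(t)-c_k|<2^{-k}/4\}$, and so is determined at time $t$. Conditioning on $X(t)$ therefore commutes with restriction to $D_k$. It follows that
\[\widetilde X(t,y)~\doteq~\frac{X(4^{-k}t,\,y)-c_k}{\varepsilon_k}\,,\qquad\quad(t,y)\in[0,5]\times D_k\,,\]
satisfies Definition~1 with data $(\rho_0,v_0)$. This contradicts Proposition~2. \done

Proposition~1 already contains the non-uniqueness statement \cite[Theorem~2]{BN}. The same superposition makes the two solutions separate immediately.

\head{Theorem 2.} {\it For every $n\geq2$ there are data $(\bar\rho,\bar v)$, with the regularity stated in Theorem~1, which admit two sticky weak solutions on $[0,1]$ whose mass distributions differ at every time $t>0$.}

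\head{Proof.} Use \eqref{sum} with the data of Proposition~1, summing only over $k\geq k_0$, where $k_0$ is so large that $(6+4^k\|v_0\|_\infty)\varepsilon_k\leq2^{-k}/10$ for all these $k$. Take $\xi:D\to\{\bar\rho>0\}$ with law $\bar\rho$. Let every copy evolve by the rescaled first solution of Proposition~1, or let every copy evolve by the second. In both cases the $k$-th copy has speed at most $4^k\varepsilon_k\|v_0\|_\infty$, and so remains in $U_k$ for $t\leq1$. These balls are disjoint, hence (i)--(iii) follow from the same properties of each copy. The two mass distributions differ inside $U_k$ as soon as $t>3\cdot4^{-k}$. \done

\head{Remark 2.} The exponent $\alpha=1$ cannot be reached in Theorem~1. As observed in \cite{BN}, if $\bar v$ has Lipschitz constant $L$ then the free motion is one-to-one for $t<1/L$, and provides a local solution.

\begin{thebibliography}{99}

\bibitem{BD} S.~Bianchini and S.~Daneri, On the sticky particle solutions to the multi-dimensional pressureless Euler equations, arXiv:2004.06557.

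\bibitem{BG} Y.~Brenier and E.~Grenier, Sticky particles and scalar conservation laws, {\it SIAM J. Numer. Anal.} {\bf 35} (1998), 2317--2328.

\bibitem{BCH} A.~Bressan, G.~Chen and S.~Huang, Generic singularities for 2D pressureless flow, arXiv:2307.11602.

\bibitem{BN} A.~Bressan and T.~Nguyen, Non-existence and non-uniqueness for multidimensional sticky particle systems, arXiv:1312.1636.

\bibitem{D} A.~Dermoune, Probabilistic interpretation of sticky particle model, {\it Ann. Probab.} {\bf 27} (1999), 1357--1367.

\bibitem{ERS} W.~E, Yu.~Rykov and Ya.~Sinai, Generalized variational principles, global weak solutions and behavior with random initial data for systems of conservation laws arising in adhesion particle dynamics, {\it Comm. Math. Phys.} {\bf 177} (1996), 349--380.

\bibitem{H} R.~Hynd, Sticky particles and the pressureless Euler equations in one spatial dimension, arXiv:1804.09340.

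\bibitem{NS} L.~Natile and G.~Savar\'e, A Wasserstein approach to the one-dimensional sticky particle system, {\it SIAM J. Math. Anal.} {\bf 41} (2009), 1340--1365.

\bibitem{S} M.~Sever, An existence theorem in the large for zero-pressure gas dynamics, {\it Differential Integral Equations} {\bf 14} (2001), 1077--1092.

\bibitem{Z} Ya.~B.~Zeldovich, Gravitational instability: an approximate theory for large density perturbations, {\it Astron. Astrophys.} {\bf 5} (1970), 84--89.

\end{thebibliography}
\end{document}
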